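\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dt}{\partial_{t_2}}
\newcommand{\X}{\mathcal{X}}

\title{The even Pfaff lattice and its Gaussian initial condition:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benassi, Dell'Atti and Moro showed that the first Lax equation of the orthogonal ensemble with even couplings is a double infinite chain, and computed its initial condition. We give a short, self-contained proof of this theorem. The Lax matrix consists of two blocks, and the chain is the list of entries of their commutators with one tridiagonal matrix. At the Gaussian point, one block is the Cayley transform of a weighted shift and the other is determined by an integration by parts. The same formulae give the hydrodynamic chain of the thermodynamic limit and its integrability. They also explain why the lattice and its limit reduce to the same one-dimensional chain.
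\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The partition function of an invariant random matrix ensemble, regarded as a function of the couplings in its potential, is a $\tau$-function of an integrable lattice. Hermitian matrices lead to the Toda lattice, and real symmetric matrices to the Pfaff lattice of Adler, Horozov and van Moerbeke~\cite{AHvM,AvM}. The Pfaff Lax matrix has infinitely many non-zero diagonals, which makes its equations hard to write down. For an even potential every other diagonal vanishes. The resulting \emph{even Pfaff lattice} was introduced in~\cite{BDM21}, where the equations of its first flow were found heuristically.

The central theorem of Benassi, Dell'Atti and Moro~\cite[Theorem~3.1]{BDM} establishes these equations and evaluates the Lax matrix for the Gaussian Orthogonal Ensemble (GOE). It constitutes Main Results~2 and~3 of that paper and is the basis of Main Results~4 and~5. Its proof, the only one known to us, has two parts. First, the commutator in the Lax equation is expanded entry by entry, with parity indicators and double sums~\cite[Appendix~B]{BDM}. Second, the Gaussian skew-orthogonal polynomials are taken from~\cite{AFNvM}, and their recurrence coefficients are found by successive projections onto Hermite polynomials~\cite[Appendix~C]{BDM}. In this paper both computations are replaced by a few matrix identities.

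Two of our ingredients come from earlier work. One is to separate even and odd indices and to use the symplectic part of $L^2$ as the generator of the flow. Kodama and Pierce~\cite{KP} did this for finite symplectic Lax matrices, which are block tridiagonal. Carpentier and Dell'Atti~\cite{CD} recently used the block structure of bi-infinite Lax matrices to identify the even Pfaff hierarchy with a subhierarchy of 2D Toda, by means of pseudodifference dressing operators. These are the closest precedents for our derivation of the chain, which needs no dressing. The other ingredient is the first-order operator relating the skew-symmetric and symmetric inner products, due to Adler, van Moerbeke, Forrester and Nagao~\cite{AvM,AFNvM}; see~\cite{BD} for a recent application to the quartic weight. We prove the one identity about it that we need. The Cayley transform and the commutation relation below do not appear, to our knowledge, in these works.

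To state the results, let $A$ and $B$ be the two non-zero blocks of the Lax matrix, defined in~\eqref{eq:AB}. Let $R$ be the lower shift and $U$ the upper shift with weights
\begin{equation}\label{eq:RU}
R_{n+1,n}=\gamma_n:=\sqrt{\frac{2n}{2n-1}},\qquad
U_{n,n+1}=c_n:=\sqrt{2n(2n-1)},\qquad n\ge1,
\end{equation}
and set $C=U-U^\top$.

\begin{mainresult}[Chain and initial condition]
The first flow of the even Pfaff lattice and its GOE initial condition are
\begin{gather*}
\dt A=[K,A]-DA-AD,\qquad \dt B=[K,B]+DB+BD,\\
A(\mathbf 0)=(I-R)^{-1}(I+R),\qquad B(\mathbf 0)=\tfrac12(I+C),
\end{gather*}
where $K$ is skew-symmetric and tridiagonal, and $D$ is diagonal.
\end{mainresult}

\noindent
Written in components, this is the whole of~\cite[Theorem~3.1]{BDM}; see Theorem~\ref{thm:main}. Beyond the definitions, the proof uses only the recurrence and differentiation formulae for Hermite polynomials.

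\begin{mainresult}[Thermodynamic limit]
The continuum limit of the lattice is obtained by replacing $[K,\,\cdot\,]$ with a vector field in two variables. The resulting hydrodynamic chain is integrable.
\end{mainresult}

\noindent
Theorems~\ref{thm:limit} and~\ref{thm:int} recover Theorems~4.1(i),(ii) and~4.2 of~\cite{BDM}. Integrability follows from the residues of two rational functions.

\begin{mainresult}[One-dimensional reduction]
The lattice and its continuum limit both admit a reduction, containing the GOE initial condition, to
\begin{equation}\label{eq:W}
\dt w=2w^2W^1,\qquad
\dt W^k=2w\big((k+1)W^{k+1}-W^1W^k-(k-1)W^{k-1}\big),\quad k\ge1.
\end{equation}
\end{mainresult}

\noindent
Theorems~\ref{thm:red} and~\ref{thm:redc} recover Theorems~5.1 and~5.2 of~\cite{BDM}, where $w$ is denoted by $W^{-1}$. The two reductions agree because $[C,R]=2(I-R^2)$. The result of~\cite{BDM} on the unitary ensemble is independent of all this, and we do not revisit it.

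Section~\ref{sec:main} fixes the notation and proves the main theorem. Sections~\ref{sec:limit} and~\ref{sec:red} treat the thermodynamic limit and the reduction; neither is needed for the main theorem.

\section{Orthogonal ensemble and even Pfaff lattice}\label{sec:main}

\subsection{Skew-orthogonal polynomials and the Lax matrix}

Let $\mathbf t=(t_2,t_4,\dots)$ be such that $\rho(z)=\exp(-z^2/2+\sum_k t_{2k}z^{2k})$ has finite moments, and set
\[
\langle f,g\rangle=\frac12\int_{\mathbb R^2}f(x)\,g(y)\sgn(y-x)\,\rho(x)\rho(y)\,dx\,dy .
\]
The skew-orthonormal polynomials $q_j$, with $\deg q_j=j$, are defined by $(\langle q_i,q_j\rangle)_{i,j\ge0}=J$, where $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. They are normalised so that $q_{2n}$ and $q_{2n+1}$ have the same positive leading coefficient and $q_{2n+1}$ has no term in $z^{2n}$. They are unique: skew-orthogonality to lower degrees determines $q_{2n}$ and $q_{2n+1}$ up to this common coefficient, which is then fixed by $\langle q_{2n},q_{2n+1}\rangle=1$.

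The Lax matrix $L=(L_{ij})_{i,j\ge1}$ is defined by $zq=Lq$, where $q=(q_0,q_1,\dots)^\top$. The Pfaff lattice equations~\cite{AHvM} for the even couplings are
\begin{equation}\label{eq:lax}
\partial_{t_{2k}}L=[-(L^{2k})_{\mathfrak t},L],\qquad
X_{\mathfrak t}=X_--J(X_+)^\top J+\tfrac12\big(X_0-J(X_0)^\top J\big).
\end{equation}
Here $X_-$, $X_0$, $X_+$ are the lower, diagonal and upper parts of $X$ in $2\times2$ blocks. It is immediate from this formula that
\begin{itemize}
\item $X_{\mathfrak t}=X$ if $X$ is lower triangular and its diagonal $2\times2$ blocks are scalar;
\item $X_{\mathfrak t}=0$ if $X$ is symplectic, that is, if $X=JX^\top J$.
\end{itemize}
All matrices below have finitely many non-zero upper diagonals, so their products involve only finite sums.

Since $\rho$ is even, the substitution $z\to-z$ reverses the sign of $\langle\cdot,\cdot\rangle$. Hence polynomials of equal parity are skew-orthogonal and, by uniqueness, $q_j$ has the parity of $j$. Put $e_n=q_{2n-2}$ and $o_n=q_{2n-1}$ for $n\ge1$. Listing the $e_n$ before the $o_n$, we have
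\begin{equation}\label{eq:AB}
ze=Ao,\qquad zo=Be,\qquad
L=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\end{equation}
Thus $A_{ij}=L_{2i-1,2j}$ and $B_{ij}=L_{2i,2j-1}$. In the notation of~\cite{BDM}, the entries are
\begin{equation}\label{eq:entries}
A_{nn}=1,\qquad A_{n+k,n}=w^k_n,\qquad B_{n,n+1}=w^0_n,\qquad B_{n+k-1,n}=w^{-k}_n\qquad(n,k\ge1),
\end{equation}
and all others vanish. Upper indices on $w$, $W$ and $u$ are labels, except in $w^2$ in~\eqref{eq:W}. Any quantity with lower index $0$ in the chain below is zero. We abbreviate
\[
a_n=w^0_n,\qquad b_n=w^{-1}_n,\qquad p_n=w^0_nw^1_n,\qquad d_n=\tfrac12(p_n-p_{n-1}).
\]
Finally, $D=\diag(d_n)$, and $K$ is the tridiagonal matrix with $K_{n,n+1}=-K_{n+1,n}=a_n$ and $K_{nn}=0$.

\subsection{The double infinite chain and its initial condition}

\begin{theorem}[{\cite[Theorem 3.1]{BDM}}]\label{thm:main}
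\leavevmode
\begin{enumerate}[$(i)$]
\item For any matrix $L$ of the form~\eqref{eq:AB}--\eqref{eq:entries}, the equation $\dt L=[-(L^2)_{\mathfrak t},L]$ is equivalent to the following chain, in which $k\ge2$:
\begin{equation}\label{eq:chain}
\begin{aligned}
\dt w^{-k}_n&=(d_n+d_{n+k-1})\,w^{-k}_n+w^0_{n+k-1}w^{-k-1}_n-w^0_{n-1}w^{-k-1}_{n-1}\\
&\qquad+w^0_nw^{-k+1}_{n+1}-w^0_{n+k-2}w^{-k+1}_n,\\
\dt w^{-1}_n&=2d_n\,w^{-1}_n+w^0_n(w^0_n+w^{-2}_n)-w^0_{n-1}(w^0_{n-1}+w^{-2}_{n-1}),\\
\dt w^0_n&=(d_n+d_{n+1})\,w^0_n+w^0_n(w^{-1}_{n+1}-w^{-1}_n),\\
\dt w^1_n&=-(d_n+d_{n+1})\,w^1_n+w^0_{n+1}w^2_n-w^0_{n-1}w^2_{n-1},\\
\dt w^k_n&=-(d_n+d_{n+k})\,w^k_n+w^0_{n+k}w^{k+1}_n-w^0_{n-1}w^{k+1}_{n-1}\\
&\qquad+w^0_nw^{k-1}_{n+1}-w^0_{n+k-1}w^{k-1}_n .
\end{aligned}
\end{equation}
\item For the orthogonal ensemble at $\mathbf t=\mathbf 0$,
\begin{equation}\label{eq:init}
\begin{gathered}
w^{-k}_n=0\quad(k>2),\qquad w^{-1}_n=\tfrac12,\qquad
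w^0_n=-w^{-2}_n=\tfrac12\sqrt{2n(2n-1)},\\
w^k_n=2^{k+1}\,\frac{(n+k-1)!}{(n-1)!}\left(\frac{(2n-2)!}{(2n+2k-2)!}\right)^{1/2}\quad(k>0).
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ We have $L^2=\diag(AB,BA)$. Both blocks have a single upper diagonal, and
\[
(AB)_{n,n+1}=(BA)_{n,n+1}=a_n,\qquad (AB)_{nn}=b_n+p_{n-1},\qquad (BA)_{nn}=b_n+p_n .
\]
Let $M=\diag(K-D,\,K+D)$. This matrix is symplectic, because $K+D=-(K-D)^\top$. The two blocks of $L^2-M$ are lower triangular and have the same diagonal, $b_n+\frac12(p_{n-1}+p_n)$. In the original ordering, $L^2-M$ is therefore lower triangular with scalar diagonal $2\times2$ blocks. Hence $(L^2)_{\mathfrak t}=L^2-M$, and the Lax equation is $\dt L=[M,L]$, that is,
\begin{equation}\label{eq:flow}
\dt A=[K,A]-DA-AD,\qquad \dt B=[K,B]+DB+BD .
\end{equation}
For any matrix $X$ we have $(DX+XD)_{ij}=(d_i+d_j)X_{ij}$ and
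\begin{equation}\label{eq:comm}
[K,X]_{ij}=a_iX_{i+1,j}-a_{j-1}X_{i,j-1}+a_jX_{i,j+1}-a_{i-1}X_{i-1,j}.
\end{equation}
The five equations~\eqref{eq:chain} are thus, in order, the entries $(n+k-1,n)$, $(n,n)$, $(n,n+1)$ of the equation for $B$, and the entries $(n+1,n)$, $(n+k,n)$ of the equation for $A$. The remaining entries are identities. Indeed, $(n,n)$ and $(n,n+1)$ for $A$ read $0=p_n-p_{n-1}-2d_n$ and $0=a_n-a_n$, the entry $(n,n+2)$ for $B$ reads $0=a_na_{n+1}-a_{n+1}a_n$, and further up every term vanishes.

\medskip\noindent
$(ii)$ Now $\rho=e^{-z^2/2}$. Let $h_j$ be the Hermite polynomials, orthonormal for $(f,g)=\int fg\rho^2\,dz$. With $\alpha_j=\sqrt{j/2}$, they satisfy
\begin{equation}\label{eq:hermite}
zh_j=\alpha_{j+1}h_{j+1}+\alpha_jh_{j-1},\qquad h_j'=2\alpha_jh_{j-1}.
\end{equation}
Since $(zg-g')\rho=-(g\rho)'$, integration over $y$ gives $\langle f,\,zg-g'\rangle=(f,g)$. It follows that
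\[
e_n=h_{2n-2},\qquad o_n=ze_n-e_n' .
\]
Indeed, these polynomials satisfy $\langle e_m,o_n\rangle=\delta_{mn}$, the other products vanish by parity, and the normalisation holds.

To find $A$, note that~\eqref{eq:hermite} gives
\[
ze_{n+1}-o_{n+1}=2\alpha_{2n}h_{2n-1},\qquad ze_n+o_n=2\alpha_{2n-1}h_{2n-1},\qquad ze_1-o_1=0 .
\]
As $\alpha_{2n}/\alpha_{2n-1}=\gamma_n$, this says that $ze-o=R(ze+o)$, that is, $A-I=R(A+I)$. Hence
\begin{equation}\label{eq:cayley}
A=(I-R)^{-1}(I+R)=I+2\sum_{k\ge1}R^k .
\end{equation}
So $w^k_n=2\gamma_n\cdots\gamma_{n+k-1}$, which is the second line of~\eqref{eq:init} because $\gamma_j=2j/\sqrt{2j(2j-1)}$.

To find $B$, note that $B_{mn}=(zo_m,e_n)=-\int z\,(e_m\rho)'\,e_n\rho\,dz$. Hence
\[
B_{mn}+B_{nm}=-\int z\,(e_me_n\rho^2)'\,dz=(e_m,e_n)=\delta_{mn}.
\]
Since $B$ has a single upper diagonal, this forces $B=\frac12I+K$. Comparing leading coefficients in $zo_n=a_ne_{n+1}+\cdots$ gives $a_n=\alpha_{2n-1}\alpha_{2n}=c_n/2$. Thus $B=\frac12(I+C)$, which is the first line of~\eqref{eq:init}.
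\end{proof}

\section{Thermodynamic limit}\label{sec:limit}

\subsection{Continuum limit}

As in~\cite{BDM}, the limit is a formal expansion in $\varepsilon$ at fixed $x=\varepsilon n$, with coefficients smooth in $x$ and $\mathbf t$. The growth in~\eqref{eq:init} dictates the ansatz
\begin{equation}\label{eq:ansatz}
w^0_n=\frac u\varepsilon+O(1),\qquad w^{-2}_n=\frac m\varepsilon+O(1),\qquad
w^\ell_n=u^\ell+O(\varepsilon)\quad(\ell\ne0,-2).
\end{equation}
We assume $u\ne0$ and $u_x\ne0$, as is the case for the initial datum $u=x$. Let $u^{-2}$ be the coefficient of $\varepsilon^0$ in $w^{-2}_n+w^0_n$. Set $u^0=u$, $b=u^{-1}$, $p=u\,u^1$, and
\begin{gather*}
f=1+\sum_{k\ge1}u^k\zeta^k,\qquad g=\sum_{k\ge1}u^{-k}\zeta^{k-1},\qquad H=u\Big(\frac1\zeta-\zeta\Big),\\
\X=u\Big(\zeta+\frac1\zeta\Big)\partial_x+u_x(1-\zeta^2)\,\partial_\zeta .
\end{gather*}

\begin{theorem}\label{thm:limit}
Under the ansatz~\eqref{eq:ansatz}, the lattice~\eqref{eq:chain} implies $m=-u$ and
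\begin{equation}\label{eq:hydro}
\dt u=p_xu,\qquad \dt f=\X f-p_xf,\qquad \dt g=\X g+p_xg-b_xH .
\end{equation}
\end{theorem}

\begin{proof}
If $X_{n+k,n}=X^k(x)+O(\varepsilon)$, call $\hat X=\sum_kX^k\zeta^k$ the symbol of $X$. By~\eqref{eq:comm} and Taylor's formula,
\[
[K,X]_{n+k,n}=u\,(X^{k+1}+X^{k-1})_x+u_x\big((k+1)X^{k+1}-(k-1)X^{k-1}\big)+O(\varepsilon).
\]
So $[K,X]$ has symbol $\X\hat X$. Likewise $DX+XD$ has symbol $p_x\hat X$. The equation for $f=\hat A$ now follows from~\eqref{eq:flow}.

The matrix $\varepsilon B$ has symbol $u/\zeta+m\zeta$. In its equation, the coefficients of $1/\zeta$, $1$ and $\zeta^2$ give
\[
\dt u=p_xu,\qquad 2uu_x+um_x+mu_x=0,\qquad um_x-mu_x=0 .
\]
The last two imply $u_x(u+m)=0$, so $m=-u$. Consequently $G=B-K$ is of order one, with symbol $g$. By~\eqref{eq:flow},
\[
\dt G=[K,G]+DG+GD-(\dt K-DK-KD).
\]
By the third equation of~\eqref{eq:chain}, the matrix in parentheses is skew-symmetric and tridiagonal, with upper entries $a_n(b_{n+1}-b_n)$. Its symbol is $b_xH$, which gives the equation for $g$.
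\end{proof}

The coefficients of the powers of $\zeta$ in~\eqref{eq:hydro} are the equations of the hydrodynamic chain written out in~\cite[Section~4.2]{BDM}. The initial condition~\eqref{eq:init} becomes
\begin{equation}\label{eq:initc}
u=x,\qquad f=\frac{1+\zeta}{1-\zeta},\qquad g=\frac12 .
\end{equation}

\subsection{Integrability of the hydrodynamic chain}

An $N$-component reduction of a chain is a family of solutions $u^\ell=u^\ell(r^1,\dots,r^N)$, where $\dt r^i=\lambda^i(r)\,r^i_x$ and the system for the $r^i$ is semi-Hamiltonian. The latter means that $\partial_k\big(\partial_j\lambda^i/(\lambda^j-\lambda^i)\big)$ is symmetric in $j,k$ for distinct $i,j,k$, where $\partial_i=\partial/\partial r^i$. Following~\cite{FM,BDM}, the chain is integrable if the Gibbons--Tsarev system governing its reductions is in involution, so that they exist for every~$N$.

We use the method of L\"owner equations of Gibbons and Tsarev~\cite{GT}; see~\cite{TZ} for its application to the related constrained Toda hierarchy. The idea of deducing involutivity from commutation relations between vector fields is developed in general by Odesskii~\cite{O}.

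\begin{theorem}\label{thm:int}
The hydrodynamic chain~\eqref{eq:hydro} is integrable.
\end{theorem}

\begin{proof}
Put $y=\zeta+1/\zeta$, so that $\X=uy\,\partial_x+u_x(4-y^2)\,\partial_y$. The coefficients of the series
\[
\Phi=Hf=uy+p+O(1/y),\qquad \Gamma=g/H=b/(uy)+O(1/y^2)
\]
are related to the $u^\ell$ by an invertible triangular change of variables. Since $\X H=0$ and $\dt H=p_xH$, the chain is equivalent to $\dt\Phi=\X\Phi$ and $\dt\Gamma=\X\Gamma-b_x$.

Write $\lambda^i=u\mu_i$, $\varphi_i=\partial_iu/u$ and $\sigma_i=\partial_ib/u$, and let a prime denote $\partial_y$. Comparing the coefficients of $r^i_x$ gives the equations of a reduction:
\begin{equation}\label{eq:loewner}
\partial_i\Phi+V_i\Phi'=0,\qquad \partial_i\Gamma+V_i\Gamma'=Z_i,\qquad
V_i=\varphi_i\,\frac{4-y^2}{y-\mu_i},\qquad Z_i=\frac{\sigma_i}{y-\mu_i}.
\end{equation}
Conversely, for given $\mu_i,\varphi_i,\sigma_i$, the leading terms of~\eqref{eq:loewner} return $\partial_iu=u\varphi_i$ and $\partial_ib=u\sigma_i$. As $V_i=O(y)$, the system is triangular in the coefficients of $\Phi$ and $\Gamma$. By the Frobenius theorem, it is solvable with arbitrary values at one point exactly when the rational functions
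\[
E_{ij}=\partial_iV_j+V_iV_j'-\partial_jV_i-V_jV_i',\qquad
F_{ij}=\partial_iZ_j+V_iZ_j'-\partial_jZ_i-V_jZ_i'
\]
vanish. We work where the $\mu_i$ are distinct and the residues $\nu_i=\varphi_i(4-\mu_i^2)$ of the $V_i$ are non-zero. The polar parts of $E_{ij}$ and $F_{ij}$ at $y=\mu_j$ vanish if and only if
\begin{equation}\label{eq:GT}
\partial_i\mu_j=V_i(\mu_j),\qquad \partial_i\nu_j=2V_i'(\mu_j)\,\nu_j,\qquad
\partial_i\sigma_j=V_i'(\mu_j)\,\sigma_j+Z_i'(\mu_j)\,\nu_j\qquad(i\ne j).
\end{equation}
This is the Gibbons--Tsarev system. Modulo~\eqref{eq:GT}, $E_{ij}$ and $F_{ij}$ are polynomials in $y$. The first is $O(y)$ and vanishes at $y=\pm2$, and the second is $O(1/y)$. Hence both are zero.

For distinct $i,j,k$, cross-differentiation of~\eqref{eq:GT} gives
\[
[\partial_i,\partial_j]\mu_k=E_{ij},\qquad
[\partial_i,\partial_j]\nu_k=2E_{ij}'\nu_k,\qquad
[\partial_i,\partial_j]\sigma_k=E_{ij}'\sigma_k+F_{ij}'\nu_k,
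\]
with the right-hand sides evaluated at $y=\mu_k$. These vanish, so~\eqref{eq:GT} is in involution. By Darboux's existence theorem for compatible systems of this form~\cite[Livre~III, Ch.~I]{D}, it has a local solution with $\mu_k,\nu_k,\sigma_k$ prescribed on the $r^k$-axis for each $k$. Finally, \eqref{eq:GT} gives
\[
\frac{\partial_j\lambda^i}{\lambda^j-\lambda^i}
=\varphi_j\,\frac{\mu_i\mu_j-4}{(\mu_i-\mu_j)^2}
=\frac12\,\partial_j\log|\varphi_i| ,
\]
so the reductions are semi-Hamiltonian.
\end{proof}

\section{Reduction to a one-dimensional chain}\label{sec:red}

In terms of $f(\zeta)=1+\sum_{k\ge1}W^k\zeta^k$, with a prime now denoting $\partial_\zeta$, the chain~\eqref{eq:W} reads
\begin{equation}\label{eq:Wf}
\dt w=2w^2W^1,\qquad \dt f=2w\big((1-\zeta^2)f'-W^1f\big).
\end{equation}
Throughout this section the couplings $t_4,t_6,\dots$ are parameters.

\subsection{Discrete case}

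Since $R$ is strictly lower triangular, $f(R)$ is defined for every formal power series $f$.

\begin{lemma}\label{lem:comm}
We have $[U,f(R)]=2f'(R)$ and $[U^\top,f(R)]=2R^2f'(R)$. Hence
\[
[C,f(R)]=2(I-R^2)f'(R).
\]
\end{lemma}

\begin{proof}
From $c_n\gamma_n=2n$ we get $[U,R]=2I$. From $c_n=(2n-1)\gamma_n$ we get $c_{n+1}\gamma_n-\gamma_{n+1}c_n=2\gamma_{n+1}\gamma_n$, that is, $[U^\top,R]=2R^2$. Both commutators commute with $R$, so the Leibniz rule gives the claim.
\end{proof}

\begin{theorem}\label{thm:red}
\leavevmode
\begin{enumerate}[$(i)$]
\item For $w\ne0$, the matrices
\begin{equation}\label{eq:redform}
A=f(R),\qquad B=w\,(I+C)
\end{equation}
solve the lattice~\eqref{eq:chain} if and only if $w$ and the $W^k$ solve~\eqref{eq:W}. The GOE initial condition is the case $w=\frac12$, $W^k=2$.
\item Consider a solution of~\eqref{eq:chain} on an interval, such that $w^{-k}_n\equiv0$ for $k>2$ and $w^{-1}_n=w$ is independent of $n$. If $B=w(I+C)$ with $w\neq0$ at one value of $t_2$, as in~\eqref{eq:init}, then the solution has the form~\eqref{eq:redform} on the whole interval.
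\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Here $K=wC$ and $p_n=wc_n\gamma_nW^1=2nwW^1$. So $D=wW^1I$ and $[K,B]=0$. By Lemma~\ref{lem:comm}, the two equations~\eqref{eq:flow} are the two equations~\eqref{eq:Wf}, with $R$ in place of $\zeta$. The initial values are read from the proof of Theorem~\ref{thm:main}$(ii)$.

$(ii)$ Under the hypotheses, \eqref{eq:chain} gives $\dt(w^0_n+w^{-2}_n)=(d_n+d_{n+1})(w^0_n+w^{-2}_n)$. This sum therefore remains zero, so $B=wI+K$ and $\dt B=DB+BD$. On the diagonal this says $\dt w=2d_nw$. Thus $w$ never vanishes and $d_n=d$ is independent of $n$. Then $B/w$ is constant, equal to $I+C$.

Let $A_k$ be the part of $A$ on the $k$-th lower diagonal, so that $A_{-1}=0$ and $A_0=I$. The equation for $A$ gives
\[
w[U,A_{k+1}]=\dt A_k+2dA_k+w[U^\top,A_{k-1}],\qquad k\ge0 .
\]
Suppose that $A_j$ is a multiple of $R^j$ for $0\le j\le k$. By Lemma~\ref{lem:comm}, the right-hand side is a multiple of $R^k$, and hence of $[U,R^{k+1}]$. Now $[U,X]=0$ implies $X=0$ for $X$ supported on the $(k+1)$-th lower diagonal, because $c_{n+k}X_{n+k+1,n}=c_{n-1}X_{n+k,n-1}$ and $c_0=0$. So $A_{k+1}$ is a multiple of $R^{k+1}$, and $A=f(R)$ by induction.
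\end{proof}

In components, \eqref{eq:redform} says that $w^0_n=-w^{-2}_n=c_nw$ and $w^k_n=\gamma_n\cdots\gamma_{n+k-1}W^k$. Since $\gamma_j=2j/c_j$, this gives the formulae of~\cite[Theorem~5.1]{BDM}:
\[
w^k_n=\binom{n+k-1}{k}\prod_{\ell=1}^k\frac{c_\ell}{c_{n+k-\ell}}\;w^k_1,\qquad
w^k_1=\frac{2^k\,k!}{\sqrt{(2k)!}}\,W^k .
\]

\begin{remark}\label{rem:GOE}
The chain~\eqref{eq:W} with the GOE initial condition has the solution
\[
W^k=2,\qquad w=\frac1{2(1-2t_2)} .
\]
This is the Lax matrix of the ensemble for $t_2<\frac12$ and $t_4=t_6=\dots=0$. Indeed, with $s=1-2t_2$, the skew-orthonormal polynomials are then $s^{3/4}e_n(\sqrt s\,z)$ and $s^{1/4}o_n(\sqrt s\,z)$, where $e_n,o_n$ are the Gaussian ones. So $A=A(\mathbf 0)$ and $B=B(\mathbf 0)/s$.
\end{remark}

\begin{remark}
The restriction on the higher couplings in Remark~\ref{rem:GOE} cannot be dropped. Put $P=(AB)^2$ and $Q=(BA)^2$. Splitting $L^4$ as in Theorem~\ref{thm:main}$(i)$ gives $\partial_{t_4}B=-T^\top B-BT$, where $T_{n,n+1}=P_{n,n+1}$ and $T_{n+1,n}=-Q_{n,n+1}$. At $\mathbf t=\mathbf 0$ we have $B+B^\top=I$ and $d_n=1$. Therefore
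\[
\partial_{t_4}(w^0_n+w^{-2}_n)=Q_{n,n+1}-P_{n,n+1}=2a_n(d_n+d_{n+1})=2c_n\ne0 ,
\]
and the $t_4$-flow leaves the family~\eqref{eq:redform}.
\end{remark}

\subsection{Continuum case}

\begin{theorem}\label{thm:redc}
Let $w$ and $f$ be independent of $x$. Then $u=2xw$, $g=w$ and $f$ solve the hydrodynamic chain~\eqref{eq:hydro} if and only if $w$ and $W^k=u^k$ solve~\eqref{eq:W}. This reduction contains the initial condition~\eqref{eq:initc}.
\end{theorem}

\begin{proof}
Here $b_x=0$ and $p_x=2wW^1$, and $\X$ acts on series independent of $x$ as $2w(1-\zeta^2)\partial_\zeta$. The equations for $u$ and $g$ both become the first equation of~\eqref{eq:Wf}, and the equation for $f$ becomes the second. The values $w=\frac12$, $W^k=2$ give~\eqref{eq:initc}.
\end{proof}

On series independent of $x$, the operator $\X$ acts exactly as $[K,\,\cdot\,]$ acts on functions of $R$ by Lemma~\ref{lem:comm}. This is why the same chain describes the lattice at finite $n$ and its thermodynamic limit.

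\end{document}
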